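# The Limit of PPA-hardness for Pizza Sharing and Necklace Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pizza sharing, consensus halving, necklace splitting and ham sandwich with $n$ measures are PPA-hard, even when $n^{1-\delta}$ extra cuts are allowed. We show that this allowance is the largest possible, in the sense in which classes of total search problems are usually separated. With $n^{1-o(1)}$ extra cuts, all of these problems lie in a class Slack, defined by the Borsuk–Ulam theorem with surplus dimensions. Relative to an oracle, PPA is not contained in Slack, even under Turing reductions. The proof combines a random restriction with the K-theory of real projective space. The problems nevertheless remain intractable: from the recent PCP theorem for PPAD we derive that they are PPAD-hard with $cn$ extra cuts, for some constant $c>0$ and any error $\varepsilon<1/11$.

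## 1 Introduction

A mass partition theorem says that several measures can be bisected at once by a partition of a simple shape. Any $n$ measures on an interval can be bisected with $n$ cuts (*consensus halving*), and so can a necklace with beads of $n$ colours [Alo87]. One hyperplane bisects $n$ point sets in $\mathbb R^n$ (*ham sandwich*). In the plane, $n$ masses can be bisected by the checkerboard formed by $\lceil n/2\rceil$ lines [HK20], or by an axis-parallel path with $n$ segments [KRS16]. These last two are *straight-cut* and *square-cut pizza sharing*. In each case $n$ degrees of freedom suffice. We call them all *cuts*, so that a line counts as two.

Finding these partitions is hard, and the most natural relaxation is to allow more cuts. This paper studies what that does to the complexity.

**Computational complexity of fair division problems.** Filos-Ratsikas and Goldberg [FG18, FG19] proved that consensus halving, necklace splitting and ham sandwich are complete for Papadimitriou's class PPA [Pap94]. Deligkas, Fearnley and Melissourgos [DFM22] proved PPA-hardness of both pizza sharing problems; see also Schnider [Sch21]. Hardness holds for every error $\varepsilon<1/5$ [DFHM25].

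All five results tolerate $n^{1-\delta}$ extra cuts, for any constant $\delta>0$. The reason is always the same: among many disjoint copies of a hard instance, some copy receives no extra cut [FFGZ18, FHSZ20]. At the other end, Alon and Graur [AG21] solve approximate consensus halving in polynomial time with $O(n\log(1/\varepsilon))$ cuts. To our knowledge, no hardness result was known in between, for instance with $1.001n$ cuts. Since the copying argument is so simple, one might expect PPA-hardness to extend much further.

**Our contribution.** We show that it does not extend at all, unless there is a non-relativizing inclusion between complexity classes.

We define a class Slack by the problem of finding a zero of an odd map $S^k\to\mathbb R^n$, given at polynomial resolution, where $k-n\ge n^{1-o(1)}$. With $n^{1-o(1)}$ extra cuts, all five problems lie in Slack (Theorems 9, 10 and 12). This includes exact consensus halving and exact necklace splitting. Our main result is the following (Theorem 17).

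> *Relative to an oracle, some problem in PPA has no polynomial-time Turing reduction to any problem in Slack.*

The underlying lower bound is quantitative (Theorem 16). When the surplus $k-n$ is linear in $n$, a solver for the Borsuk–Ulam problem gives at most a polynomial speed-up over exhaustive search on the black-box parity problem.

This is the same kind of evidence on which we believe that problems in PPAD are not PPA-hard [BCE+98, GHJ+22]. An unconditional proof of non-hardness would imply P $\ne$ NP, and we do not claim one. The obstruction is specific to PPA, since PPAD $\subseteq$ Slack holds relative to every oracle (Theorem 13).

We also show that the problems do not become easy at this point. With $cn$ extra cuts, for a small constant $c>0$, all five are PPAD-hard (Theorems 6 and 7). This part, and only this part, uses the PCP theorem for PPAD from the recent preprint [Ope26].

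| Extra cuts | Complexity | Reference |
|---|---|---|
| $n^{1-\delta}$ | PPA-hard for $\varepsilon<1/5$ | [DFHM25, DFM22] |
| at least $n^{1-o(1)}$ | in Slack, which does not contain PPA relative to an oracle | Theorems 9, 10, 12, 17 |
| at most $cn$ | PPAD-hard for $\varepsilon<1/11$ | Theorems 6, 7 |
| $\Theta(n\log(1/\varepsilon))$ | polynomial time for consensus halving | [AG21] |

*Table 1: Complexity as a function of the number of extra cuts.*

The main proof measures how strongly the Borsuk–Ulam theorem holds. In ordinary cohomology, the obstruction to a nowhere-zero odd map $S^k\to\mathbb R^n$ has order two, however large $k-n$ is. In K-theory it has order about $2^{(k-n)/2}$. We show that a reduction from the parity principle which inspects $q$ items per simplex can only annihilate an obstruction of order $2^{O(q)}$. A random restriction then makes $q$ much smaller than $k-n$, because a sphere at polynomial resolution has few simplices.

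**Further related work.** Oracle separations among total search classes go back to Beame et al. [BCE+98]. Our restriction argument follows the tradition of Ajtai [Ajt90]. The weights that we put on partial matchings are the usual pseudo-distribution for the parity principle (see [Gri01]) with denominators cleared. Using K-theory to obtain divisibility by large powers of two for equivariant maps is classical [Ada62, Lan69]. We know of no earlier use of it in separating search problems.

## 2 Preliminaries

**The problems.** Each problem has $n$ measures and a budget $k$. We speak of $r(n)$ *extra cuts* when $k=n+r(n)$. A partition into $R^+$ and $R^-$ *$\varepsilon$-bisects* a probability measure $\mu$ if $|\mu(R^+)-\mu(R^-)|\le\varepsilon$.

> **Definition 1.**
> - *$\varepsilon$-Consensus-Halving.* Given $n$ piecewise constant probability densities on an interval and $\varepsilon\ge0$, find a labelling with at most $k$ label changes (cuts) that $\varepsilon$-bisects them all.
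> - *Necklace-Splitting.* Given a row of beads of $n$ colours, with an even number of each, split every colour equally using at most $k$ cuts between beads.
> - *Ham-Sandwich.* Given $n$ non-empty finite sets in $\mathbb Q^k$, find a hyperplane with at most half of each set strictly on either side.
> - *$\varepsilon$-Square-Pizza-Sharing.* Given $n$ probability measures on $[0,1]^2$, described by weighted polygons, $\varepsilon$-bisect them all by an axis-parallel path with at most $k-1$ turns. The path may wrap around horizontally, as in [DFM22].
> - *$\varepsilon$-Straight-Pizza-Sharing.* Given the same input with $n$ even, $\varepsilon$-bisect all measures by the checkerboard formed by at most $\lfloor k/2\rfloor$ lines.

In the two pizza problems, $1/\varepsilon$ and an upper bound $W$ on the densities are given in unary.

**Complexity classes.** Let $V_d=\{0,1\}^d\setminus\{0^d\}$, a set of odd size whose elements we call *items*. In the problem Lonely$_d$ we are given $P:V_d\to V_d$, and we must find an item $v$ with $P(v)=v$ or $P(P(v))\neq v$. With $P$ given by a circuit, this problem is PPA-complete, relative to every oracle [BCE+98]. A *matching* is a set of disjoint pairs of items. It is *near-perfect* if it covers all items but one. We view a near-perfect matching as a function $P$ whose only solution is the uncovered, or *lonely*, item.

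**Borsuk–Ulam with slack.** Our problems live on different triangulations, so we use a general notion.

> **Definition 2.** A *sphere family* assigns to each string $w$ in a polynomial-time decidable set a finite simplicial complex $\Sigma_w$, an integer $1\le k(w)\le|w|$, and a simplicial involution $a\mapsto-a$ that fixes no vertex. Writing $k=k(w)$, we require the following for some constant $c_0$.
>
> - (S1) There is a continuous map $g:S^k\to|\Sigma_w|$ with $g(-x)=-g(x)$.
> - (S2) $\Sigma_w$ has at most $(2|w|)^{c_0k}$ simplices, each with at most $c_0k$ vertices.
> - (S3) Vertices have unique names and simplices have descriptions, all of length $\mathrm{poly}(|w|)$. In polynomial time one can validate these, compute $k$ and $-a$, and list the vertices of a simplex.

> **Definition 3.** For a sphere family and a function $r$, the problem *$r$-Slack-BU* is as follows.
>
> - **Input:** A string $w$, an integer $n\ge1$ with $k(w)\ge n+r(n)$, and a circuit computing a labelling $\lambda$ of the vertices of $\Sigma_w$ by vectors in $\mathbb Q^n$, with $\lambda(-a)=-\lambda(a)$.
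> - **Output:** A simplex whose labels have $0$ in their convex hull.

Oddness is enforced syntactically: the circuit is evaluated on the lexicographically smaller of $\pm a$, and the other vertex gets the negated label. Solutions exist by (S1) and the Borsuk–Ulam theorem, and they can be verified by linear programming.

Call $r\ge0$ *admissible* if it is polynomially bounded, computable in time $\mathrm{poly}(n)$, and satisfies $r(n)\ge n^{1-o(1)}$. The class **Slack** consists of the problems that reduce in polynomial time to $r$-Slack-BU, for some sphere family and some admissible $r$. Relative to an oracle, the reduction and the labelling circuit may both query the oracle.

**K-theory.** We use four standard facts about the complex K-theory of finite CW pairs [Ati67, Ada62]. Let $L$ be the complexified tautological line bundle on $\mathbb{RP}^k$. Its sections are the odd functions $S^k\to\mathbb C$.

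- (K1) Let $\varphi$ be a section of a complex vector bundle $E$ over $Z$, with no zero on $Z_0$. Pulling back the Thom class gives the Euler class $e(E,\varphi)\in K^0(Z,Z_0)$. It is invariant under homotopies of $\varphi$ with no zero on $Z_0$, it is multiplicative under external direct sums, and it vanishes if $\varphi$ has no zero at all. For the trivial bundle $\mathbb C^j$, its Chern character is, up to sign, the pullback by $\varphi$ of the generator of $H^{2j}(\mathbb C^j,\mathbb C^j\setminus0;\mathbb Z)$.
- (K2) $K^0(\mathbb{RP}^k)=\mathbb Z\oplus\mathbb Z/2^{\lfloor k/2\rfloor}$, and $1-L$ generates the second summand. The Euler class of $L^{\oplus b}$ is $(1-L)^b=2^{b-1}(1-L)$.
- (K3) The external product $K^0(X)\otimes K^0(Y,B)\to K^0(X\times Y,X\times B)$ is injective. This is part of the Künneth theorem.
- (K4) For every class $\xi$, the class $j!\,\mathrm{ch}_j(\xi)$ is integral, being a Newton polynomial in the Chern classes of $\xi$.

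## 3 Hardness results

We reduce from Pure-Circuit. An instance has nodes and gates, and every node is the output of exactly one gate. Nodes take values in $\{-1,+1,\bot\}$, where $\pm1$ are called *pure*.

- A NAND gate has two inputs. It must output $-1$ if both are $+1$, and $+1$ if either is $-1$.
- A PURIFY gate has one input and two outputs. At least one output must be pure, and a pure input must be copied to both.

The next statement combines the PCP theorem for generalized circuits [Ope26] with the equivalence proved in [DFHM26, Theorem 2.2].

**Theorem 4** ([Ope26, DFHM26]). *There is a constant $\delta_0>0$ such that it is PPAD-hard to satisfy at least a $1-\delta_0$ fraction of the gates of a Pure-Circuit instance.*

### 3.1 Hardness of consensus halving

A single extra cut swaps the two labels everywhere to its right, so it could damage far more than one gate. To prevent this, we give each gate its own reference label and translate between references whenever a value is read. Reference intervals appear in [FHSZ20], and our basic gadget is a weighted version of the NOT gate of [DFHM25].

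**The reduction.** The interval consists of unit *cells*. Given a labelling, the *value* of a cell $I$ is $|I\cap R^+|-|I\cap R^-|\in[-1,1]$.

Let $I_1,\dots,I_j$ be cells, with $j\le5$ and repetitions allowed. The *unit* $O=[I_1,\dots,I_j]$ consists of a new agent and three new consecutive cells, called its *home*. The middle one is $O$. Before normalisation, the agent has density $3$ on the two outer cells of the home, and density $1$ on each $I_i$, counted with multiplicity.

**Lemma 5.** *Let $\varepsilon<1/11$, and suppose that the agent of a unit is $\varepsilon$-bisected. Then there is a cut in the interior of its home. If there is exactly one, and $\zeta$ is the sum of the values of $I_1,\dots,I_j$, then $O$ has value $-1$ when $\zeta\ge1$ and $+1$ when $\zeta\le-1$.*

*Proof.* Let $h$ be three times the sum of the values of the two outer cells. The agent's total mass is at most $11$, so $|h+\zeta|<1$. Without a cut we would have $|h|=6$, which is impossible because $|\zeta|\le5$.

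Suppose there is exactly one cut and $|\zeta|\ge1$. Then $h$ is non-zero and has the sign of $-\zeta$. Hence the cut lies inside an outer cell, and the other two cells of the home are labelled entirely with the sign of $h$. ∎

Each gate gets a *reference cell* $S$ and a unit $\bar S=[S]$. Each node $v$ will get a cell $O_v$. For every input $u$ of the gate, let $S'$ be the reference cell of the gate that outputs $u$, and add the units
$$M_u=[S,S',O_u],\qquad Y_u=[S,S',O_u,M_u,M_u],\qquad X_u=[Y_u].$$
These three units belong to the reading gate. The outputs are defined as follows.

- A NAND gate with inputs $u,u'$ and output $v$ has $O_v=[X_u,X_{u'},\bar S]$.
- A PURIFY gate with input $u$ and outputs $v,v'$ has $O_v=[Y_u,Y_u,S]$ and $O_{v'}=[Y_u,Y_u,\bar S]$.

Pad with unused units $[S]$ so that every gate has exactly eight. With $G$ gates there are $n=8G$ agents.

**Theorem 6.** *Let $c=\delta_0/8$. For every $\varepsilon<1/11$, $\varepsilon$-Consensus-Halving is PPAD-hard even when $cn$ extra cuts are allowed.*

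*Proof.* Take a solution. Assign to node $v$ the product of the values of $O_v$ and of the reference cell of its gate, provided that this product is $\pm1$. Otherwise assign $\bot$. Call the assigned value $x_v$.

A gate is *spoiled* if its reference cell contains a cut in its interior, or if one of its homes contains two. Every home uses up one cut, so at most $cn=\delta_0G$ gates are spoiled. We show that every other gate is satisfied.

Let $s=\pm1$ be the value of the gate's reference cell. Suppose an input $u$ is pure. Then $S'$ and $O_u$ have values $s',o\in\{\pm1\}$ with $s'o=x_u$. By Lemma 5, $M_u$ has value $-\mathrm{maj}(s,s',o)$. The identity
$$s+s'+o-2\,\mathrm{maj}(s,s',o)=ss'o$$
shows that $Y_u$ has value $-sx_u$, and so $X_u$ has value $sx_u$.

Consider a NAND gate. Its output unit reads a sum equal to $s$ if both inputs are $+1$. If one input is $-1$, then $s$ times the sum is at most $-1$. In both cases the output is correct.

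Consider a PURIFY gate, and write the value of $Y_u$ as $sy$. The two output units read $s(2y+1)$ and $s(2y-1)$. At least one of these has absolute value at least $1$, so one output is pure. If $u$ is pure, then $y=-x_u$ and both outputs equal $x_u$. ∎

### 3.2 Hardness of the other problems

**Theorem 7.** *With $cn$ extra cuts, Necklace-Splitting and Ham-Sandwich are PPAD-hard, and so are both pizza sharing problems for every constant $\varepsilon<1/11$.*

*Proof.* We use the known embeddings [FG19, DFM22]. Divide each cell of the instance above into $M$ equal *blocks*, so that every block is worth at most $1/M$ to every agent. Represent the blocks in order, with proportional masses, as follows.

- For a necklace, a block becomes a run of beads. The number of beads of colour $i$ is twice the unnormalised density of agent $i$.
- For ham sandwich, these beads are placed in order on the moment curve $(x,x^2,\dots,x^k)$. A hyperplane meets this curve at most $k$ times.
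- For square cuts, the blocks become square tiles along the diagonal, with disjoint projections on both axes. Each of the $k$ segments of a path meets at most one tile and crosses the diagonal at most once.
- For straight cuts, the blocks become tiles along a parabola, of inverse polynomial size and small enough that no line meets three [DFM22, Section 3.1]. Each line crosses the parabola at most twice.

Inside a tile, each measure occupies its own sub-square, so all densities are polynomially bounded.

In every case a solution labels all but at most $k$ blocks uniformly, and along the uniformly labelled blocks the label changes at most $k$ times. Give each remaining block, and any block of no value to anyone, the label of the nearest preceding uniformly labelled block (or the following one, at the start). This yields at most $k$ cuts and adds at most $2k/M$ to each discrepancy. For a large enough $M=O(k)$, Theorem 6 applies. ∎

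## 4 Membership results

Throughout this section, $r$ is admissible and the budget is $k=n+r(n)$.

### 4.1 Hyperplane arrangements

Let $w$ list $m$ hyperplanes through the origin of $\mathbb R^{k+1}$ whose normals span the space. They divide $S^k$ into cells, which we name by their sign vectors. Let $\Sigma_w$ be the barycentric subdivision: its vertices are the cells, and its simplices are the chains in the face order.

**Lemma 8.** *These complexes form a sphere family.*

*Proof.* The complex is an antipodal triangulation of $S^k$, which gives (S1). Linear programming gives (S3). There are at most $2m^k$ top-dimensional cells, and every cell has at most $m$ facets. So there are at most $2m^{2k}$ maximal chains, each with $k+1$ elements, which gives (S2). ∎

The *fine arrangement* with parameter $M$ consists of the hyperplanes $z_i=0$ and $Mz_i=jz_l$, for $i\ne l$ and integers $|j|\le M$. On each closed cell, one fixed coordinate $z_l$ has maximum absolute value and constant sign, and every ratio $z_i/z_l$ stays in an interval of length $1/M$. Thus cells have diameter $O(k/M)$ on the unit sphere of the $\ell_1$, $\ell_2$ or $\ell_\infty$ norm. We fix an efficiently computable representative point in each cell, with opposite points for opposite cells.

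### 4.2 Consensus halving, necklaces and ham sandwiches

**Theorem 9.** *With $r(n)$ extra cuts, exact Consensus-Halving, Necklace-Splitting and Ham-Sandwich lie in Slack.*

*Proof.* *Consensus halving.* Divide the interval into $m\ge k+1$ pieces on which all densities are constant, and rescale so that piece $j$ is $I_j=[j-\frac12,j+\frac12]$. In the space of polynomials $p$ of degree at most $k$, take the hyperplanes $p(j)=0$ for $j=1,\dots,m$. Label the cell with sign vector $\sigma$ by
$$\lambda_i(\sigma)=\sum_j\sigma_j\,\mu_i(I_j).$$
A solution gives a convex combination $x\in[-1,1]^m$ of the sign vectors in a chain, with $\sum_jx_j\mu_i(I_j)=0$ for all $i$. If $p$ lies in the lowest cell of the chain, then $x_j=\operatorname{sign}p(j)$ whenever $p(j)\neq0$.

We now move the real roots of $p$. For each root $j\in\{1,\dots,m\}$, keep one copy inside $I_j$ and move any further copies to $j+\frac12$. Move every other real root to the nearest endpoint of a piece. If $p(j)\ne0$, the new polynomial has constant sign $x_j$ inside $I_j$. If $p(j)=0$, we can position the kept root so that the average sign on $I_j$ is $x_j$. The sign of the resulting polynomial is an exact solution with at most $k$ cuts. Computing it only requires counting the roots of $p$ in intervals, which takes polynomial time.

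*Necklaces.* Treat beads as pieces and proceed as above. If a cut lies inside a bead of some colour, then by integrality so does a second cut. Slide the two while preserving the balance, until one reaches the end of a bead, and repeat.

*Ham sandwich.* In $\mathbb R^{k+1}$, take the coordinate hyperplanes and the hyperplanes orthogonal to $(p,1)$ for all input points $p$. Label the cell of a vector $a$ by $\lambda_i=\sum_{p\in P_i}\operatorname{sign}\langle a,(p,1)\rangle$, where $P_i$ is the $i$-th set. Let $a$ lie in the lowest cell of a solution. As above, the points with $\langle a,(p,1)\rangle=0$ can be assigned fractionally so that every set is balanced. Hence at most half of each set lies strictly on either side. ∎

### 4.3 Square-cut pizza sharing

**Theorem 10.** *With $r(n)$ extra cuts, $\varepsilon$-Square-Pizza-Sharing lies in Slack.*

*Proof.* We use the encoding of [DFM22, Section 4.2], which is based on [KRS16]. A point $z$ of the $\ell_1$ unit sphere in $\mathbb R^{k+1}$ tiles the square by rectangles of areas $|z_0|,\dots,|z_k|$. They are arranged in horizontal strips, each holding one or two consecutive rectangles in a fixed pattern. Rectangle $j$ is labelled by the sign of $z_j$. This partition is produced by an efficiently computable path with at most $k-1$ turns, and negating $z$ swaps the labels.

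Suppose $\|z-z'\|_1\le\eta$. Strip boundaries move by at most $\eta$. In a strip with heights $h$ and $h'$, the vertical divider moves by at most $2\eta/\max(h,h')$. A rectangle changes sign only if its area is at most $\eta$. Hence the two partitions differ on an area $O(k\eta)$.

Label each cell of the fine arrangement by the vector $(\mu_i(R^+)-\mu_i(R^-))_i$ at its representative. Labels within a simplex differ by $O(Wk^2/M)$ in each coordinate, which is at most $\varepsilon$ for a polynomial $M$. So every vertex of a solution gives an $\varepsilon$-bisection. ∎

### 4.4 Straight-cut pizza sharing

Let $\ell=\lfloor k/2\rfloor$, and let $\mathcal P$ be the poset of cells of the fine arrangement in $\mathbb R^3$. Signed permutations act on $(S^2)^\ell$ and on $\mathcal P^\ell$. Let $\Gamma$ be the subgroup of those with an even number of sign changes.

Define a complex whose vertices are the $\Gamma$-orbits in $\mathcal P^\ell$ and whose simplices are the images of chains in $\mathcal P^\ell$. The involution negates one coordinate. The index $w$ consists of the arrangement and $1^{2\ell}$, and $k(w)=2\ell$.

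**Lemma 11.** *These complexes form a sphere family.*

*Proof.* If a signed permutation fixes a tuple of points or cells, then the signs along each of its cycles multiply to $+1$, so it lies in $\Gamma$. The involution is therefore free, both on the vertices and on $(S^2)^\ell/\Gamma$.

It follows that $(S^2)^\ell/\Gamma$ is a connected double cover of the $\ell$-th symmetric power of $\mathbb{RP}^2$. That symmetric power is homeomorphic to $\mathbb{RP}^{2\ell}$ [DL71, Arn96]. So $(S^2)^\ell/\Gamma$ is $S^{2\ell}$ with its antipodal map. The chains in $\mathcal P^\ell$ triangulate $(S^2)^\ell$, and the simplicial map onto our complex factors through this quotient. This gives (S1).

A maximal chain in $\mathcal P^\ell$ has $2\ell+1$ elements. It is determined by $\ell$ maximal chains in $\mathcal P$ and one of at most $(2\ell)!$ interleavings, which gives (S2). For (S3), describe a simplex by a chain. Name an orbit by normalising the sign of each cell, sorting the cells, and recording the parity of the sign changes made. ∎

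**Theorem 12.** *With $r(n)$ extra cuts, $\varepsilon$-Straight-Pizza-Sharing lies in Slack.*

*Proof.* A tuple of cells has representatives $(a_j,b_j,c_j)$ of $\ell_\infty$ norm $1$. Partition the square by the sign of $\prod_j(a_jx+b_jy+c_j)$, which is a checkerboard of at most $\ell$ lines. Label the tuple by $(\mu_i(R^+)-\mu_i(R^-))_i$. This label is $\Gamma$-invariant and odd.

Changing $(a,b,c)$ by $\eta$ in each coordinate changes the sign of $ax+by+c$ only where $|ax+by+c|\le3\eta$. For small $\eta$ this region has area $O(\eta)$ within the square, and it is empty if $|a|,|b|<1/4$. So labels within a simplex differ by $O(W\ell/M)$, and we conclude as in Theorem 10. The surplus $2\ell-n$ is at least $\max(r(n)-1,0)$, which is admissible. ∎

### 4.5 PPAD

The next result is not needed for the separation. It shows that surplus dimensions are no obstacle to black-box reductions from PPAD.

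**Theorem 13.** *Relative to every oracle, PPAD $\subseteq$ Slack.*

*Proof.* Two-dimensional Sperner is PPAD-complete under a black-box reduction [CD09]. Place its triangle in $\mathbb C$ with corners at the cube roots of unity, and use these roots as the colours. Let the grid have mesh $2^{-d}$, with $d$ large. Extend the grid over the disc of radius $4$, colouring each new vertex by a nearest cube root. This creates no new trichromatic triangle. Every grid vertex $b$ with $|b|>1$ has a colour $\gamma$ with $\mathrm{Re}(\gamma\bar b)\ge|b|/2$.

Take $k=4d-1$ and $n=2d$, so that the surplus is $n-1$. Write points of $S^k$ as $(u,y)\in\mathbb C^d\times\mathbb C^d$, and put
$$\zeta(u,y)=\frac{\langle y,u\rangle}{\max(|u|^2,1/10)}.$$
This function is even and $O(1)$-Lipschitz, and $|\zeta|\le3$.

Fix a small constant $\eta$, and choose a vertex $b_f$ in each face $f$ of the grid. The vertices of our complex are the pairs $(X,f)$, where $X$ is a cell of the fine arrangement with representative $(u,y)$ and $|\zeta(u,y)-b_f|\le\eta$. The simplices are the chains in the product order, and the involution negates $X$. For a large enough polynomial $M$, the complex contains the graph of $\zeta$, which gives (S1). The grid contributes a factor $2^{O(k)}$ to the number of simplices, so (S2) holds. Condition (S3) is clear.

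Label $(X,f)$ by a rational $\eta$-approximation of $y-\zeta u+\gamma u$, where $\gamma$ is the colour of $b_f$. Consider a simplex in which some colour $\gamma_0$ does not occur. Up to errors $O(\eta)$, all its vertices have the same $u$, $y$ and $\zeta$. We show that its labels lie in an open half-space.

If $|u|^2\ge1/10$, then $y-\zeta u$ is orthogonal to $u$. Every label has real inner product $|u|^2/2\ge1/20$ with $-\gamma_0u$.

Otherwise, the real inner product of a label with $y$ is
$$|y|^2-\tfrac1{10}|\zeta|^2+\tfrac1{10}\mathrm{Re}(\gamma\bar\zeta).$$
If $|\zeta|<2$, this is at least $0.3$. If $|\zeta|\ge2$, it is at least $0.1-O(\eta)$, because $|\zeta|^2\le10|y|^2$.

So all three colours occur in any solution. Its faces $f$ form a chain, and the largest is a trichromatic triangle. ∎

## 5 Separation results

We first describe labellings that depend on an unknown matching. Fix a set of items of odd size. A *matching tree* is a decision tree in which each internal node queries an item $v$ and has one child for each possible partner, including the answer that $v$ is lonely. Each leaf carries a vector in $\mathbb R^n$.

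Let $\Sigma$ be a finite simplicial complex with an involution and an odd map $g:S^k\to|\Sigma|$. Suppose that its simplices have at most $D$ vertices. An *odd system* assigns a matching tree $T_a$ to each vertex $a$, where $T_{-a}$ is $T_a$ with its leaf vectors negated.

A matching $\alpha$ *decides* $a$ if following $\alpha$ in $T_a$ reaches a leaf without querying an uncovered item. The vector at that leaf is the label of $a$. We say that $\alpha$ *forces a solution* if it decides all vertices of some simplex, and their labels have $0$ in their convex hull.

For a simplex $\sigma$ and a near-perfect matching $\beta$, let $Q_\sigma(\beta)$ be the set of items queried under $\beta$ by the trees of the vertices of $\sigma$.

Every near-perfect matching gives a labelling with a solution. The difficulty is to find a solution whose labels do not reveal the lonely item.

### 5.1 Small matchings

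**Lemma 14.** *Let $q\ge1$ and $k\ge n+6q$. Consider an odd system over a set $U$ of $2q+1$ items, with $|Q_\sigma(\beta)|\le q$ for all $\sigma$ and $\beta$. Then some matching forces a solution.*

*Proof.* We build a space $Y$ of partially revealed matchings. If no matching forces a solution, we obtain a nowhere-zero section over $\mathbb{RP}^k\times Y$, and we show that this contradicts (K2).

**The space.** Let $*$ be a dummy index. A *state* $y$ consists of

- a height $t_v\in[-1,1]$ for each $v\in U\cup\{*\}$, and
- a partner $p(v)\in U\setminus\{v\}$ for each item $v$ with $t_v>0$.

Items with positive height are called *active*. We require that the pairs $\{v,p(v)\}$ be pairwise equal or disjoint, so that they form a matching $\alpha(y)$.

For an item $v$, the height and partner range over a star, consisting of $[-1,0]$ with $2q$ copies of $[0,1]$ attached at $0$. The states form a subcomplex $Y$ of the product of these stars with $[-1,1]$. It has one cell of dimension $2q+2$ for each valid choice of active items and partners. The height map $t:Y\to\mathbb R^{2q+2}$ embeds each such cell, and we orient the cell accordingly.

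Let $B\subseteq Y$ be the subcomplex of states in which some height is $\pm1$, or at least $q+1$ items have non-negative height.

**The cycle.** Put $w_j=2^{q-j}(q-j)!$ for $0\le j\le q$. Let $z$ be the sum of all top-dimensional cells, where a cell whose matching has $j$ pairs gets coefficient $w_j$. We claim that $\partial z$ lies in $B$.

A face of codimension one that is not in $B$ has $t_v=0$ for one item $v$, and it has at most $q-1$ active items. So its matching $\alpha$ has $j\le q-1$ pairs. On the side $t_v<0$ there is one cell, with coefficient $w_j$. On the side $t_v>0$ there are two cases.

- If $\alpha$ covers $v$, the partner of $v$ is determined. There is one cell, with coefficient $w_j$.
- Otherwise there are $2(q-j)$ possible partners. Each gives a cell with coefficient $w_{j+1}$, and $2(q-j)w_{j+1}=w_j$.

In both cases the two sides cancel. Hence $z$ defines a class in $H_{2q+2}(Y,B;\mathbb Z)$.

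Identify $\mathbb R^{2q+2}$ with $\mathbb C^{q+1}$, and write $\frac12$ for the vector with all real coordinates equal to $\frac12$. The map $t+\frac12$ has a single zero in $Y$. That zero lies outside $B$, in the interior of the cell with no active items, whose coefficient is $w_0$. Define
$$u=e\big(\mathbb C^{q+1},\,t+\tfrac12\big)\in K^0(Y,B),\qquad \chi(\xi)=(q+1)!\,\langle \mathrm{ch}_{q+1}(\xi),z\rangle .$$
By (K4), $\chi$ is a homomorphism $K^0(Y,B)\to\mathbb Z$. By (K1),
$$\chi(u)=\pm(q+1)!\,w_0=\pm(q+1)!\,2^q\,q!. \tag{1}$$

**The section.** A state $y$ gives a weight to every node of every tree. The root has weight $1$. Suppose a node of weight $\omega$ queries $v$. If $v$ is active, the child for the answer $p(v)$ has weight $\omega\cdot\min(1,2t_v)$. All other children have weight $0$. These weights are continuous in $y$.

Let $\pi_{a,v}(y)$ be the total weight of the nodes of $T_a$ that query $v$. Let $F_a(y)$ be the weighted sum of the leaf vectors of $T_a$. At most one leaf has positive weight, and if one does, then $\alpha(y)$ decides $a$.

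For $x\in S^k$, let $x_a$ denote the barycentric coordinates of $g(x)$. Define
$$F(x,y)=\sum_a x_aF_a(y),\qquad R_v(x,y)=\min\Big\{1,\;D\sum_a x_a\pi_{a,v}(y)\Big\},\qquad R_*=0 .$$
Then $F$ is odd in $x$ and $R$ is even in $x$. They have the following two properties.

(i) *At most $q$ coordinates of $R(x,y)$ are positive.* Extend $\alpha(y)$ to a near-perfect matching $\beta$, and let $\sigma$ be the smallest simplex containing $g(x)$. Nodes of positive weight lie on the paths followed under $\beta$. So $R_v>0$ implies $v\in Q_\sigma(\beta)$.

(ii) *If $t(y)=R(x,y)-\frac12$ and $F(x,y)=0$, then $\alpha(y)$ forces a solution.* Choose a vertex $a$ with $x_a\ge1/D$. If a node of $T_a$ has weight $1$ and queries $v$, then $R_v=1$. Therefore $t_v=\frac12$, and one of the node's children has weight $1$. By induction from the root, some leaf of $T_a$ has weight $1$. So $F(x,y)$ is a non-trivial non-negative combination of the labels of those vertices of $\sigma$ that $\alpha(y)$ decides. These vertices form the required simplex.

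**The obstruction.** Let $b=\lceil n/2\rceil$ and regard $\mathbb R^n$ as a subspace of $\mathbb C^b$. For $\theta\in[0,1]$, the formula
$$\Phi_\theta(x,y)=\Big(\theta F(x,y),\;\;t(y)+\tfrac12-\theta R(x,y)\Big)$$
defines a section of $L^{\oplus b}\oplus\mathbb C^{q+1}$ over $\mathbb{RP}^k\times Y$.

If its second component vanishes, then all heights lie in $[-\frac12,\frac12]$. By (i), at most $q$ of them are non-negative. So no $\Phi_\theta$ has a zero on $\mathbb{RP}^k\times B$.

Suppose that no matching forces a solution. By (ii), $\Phi_1$ has no zero at all, so its Euler class vanishes. The Euler class of $\Phi_0$ is the external product of $(1-L)^b$ and $u$. By (K1), (K2) and (K3),
$$2^{b-1}(1-L)\otimes u=0\quad\text{in } K^0(\mathbb{RP}^k)\otimes K^0(Y,B).$$
Apply $\mathrm{id}\otimes\chi$. Since $1-L$ has order $2^{\lfloor k/2\rfloor}$, equation (1) shows that
$$2^{\lfloor k/2\rfloor}\ \text{ divides }\ 2^{b-1}\,(q+1)!\;2^q\,q!.$$
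The exponent of $2$ in $j!$ is at most $j-1$, so $\lfloor k/2\rfloor\le b+3q-2$. On the other hand, $k\ge n+6q$ gives $\lfloor k/2\rfloor\ge b+3q-1$. This is a contradiction. ∎

### 5.2 Large matchings

We now hide a small matching inside a large one, in such a way that no simplex sees much of it.

**Lemma 15.** *Let $q\ge1$ and $k\ge n+6q$, and suppose that $\Sigma$ has at most $s$ simplices. Consider an odd system of trees of depth at most $h\ge1$, over a set $V$ of items of odd size. If*
$$|V|-1>8(2q+1)^2\,Dh\,s^{2/q},$$
*then some matching with at most $Dh$ pairs forces a solution.*

*Proof.* Choose a uniformly random near-perfect matching on $V$. It has $E=(|V|-1)/2$ pairs. Choose $q$ of these pairs uniformly at random, and let $U$ consist of their items together with the lonely item. The matching splits into a near-perfect matching $\beta$ on $U$ and a perfect matching $\rho$ on $V\setminus U$.

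Fix a simplex $\sigma$, and condition on the whole matching $\rho\cup\beta$. At most $Dh$ of its pairs meet $Q_\sigma(\rho\cup\beta)$. If this set contains more than $q$ items of $U$, then at least $q/2$ of the $q$ chosen pairs meet it. Therefore
$$\Pr\big[\,|Q_\sigma(\rho\cup\beta)\cap U|>q\,\big]\le2^q\,(Dh/E)^{q/2}.$$

Call $\rho$ *bad* if this event holds for some $\sigma$ and some near-perfect matching $\beta$ on $U$. Conditioned on $\rho$, the matching $\beta$ is uniform among $(2q+1)!!\le(2q+1)^q$ possibilities. Hence
$$\Pr[\rho\text{ is bad}]\le s\,(2q+1)^q\,2^q\,(Dh/E)^{q/2}<1,$$
where the last inequality is the hypothesis on $|V|$.

Fix a $\rho$ that is not bad. In every tree, answer the queries outside $U$ according to $\rho$, and for queries inside $U$ keep only the answers in $U$. The result is an odd system over $U$ that satisfies the hypothesis of Lemma 14. So there is a matching $\alpha$ on $U$ such that $\rho\cup\alpha$ forces a solution in the original system. Keep only the at most $Dh$ pairs queried by the vertices of that solution. ∎

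### 5.3 The lower bound and the oracle

A *black-box algorithm* for Lonely$_d$ may query $P$ and may call a solver for $r$-Slack-BU. The calls may be adaptive, and the circuits passed to the solver may contain gates for $P$. Writing down an instance counts towards the running time, and the algorithm must succeed whichever valid solutions the solver returns. Put
$$\kappa(T)=1+\max_{n\le T}\frac{n}{r(n)+1}.$$

**Theorem 16.** *For every sphere family there is a constant $C$ with the following property. For any $r\ge0$, a deterministic black-box algorithm that solves Lonely$_d$ in time $T$ satisfies*
$$d\le C\,\kappa(T)\log(2T).$$
*This holds even if $P$ is promised to be a near-perfect matching. In particular, $T=2^{\Omega(d)}$ when $r(n)=\Omega(n)$.*

*Proof.* We act as an adversary who maintains a matching on $V_d$, initially empty. When an uncovered item is queried, we match it to another uncovered item.

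Consider a call to the solver, with parameters $w$, $n$ and $k$. The circuit has size at most $T$. It defines an odd system of trees of depth at most $T$ over the uncovered items, whose number is odd. Write $\kappa=\kappa(T)$. We have
$$k\le|w|\le T,\qquad D\le c_0T,\qquad s\le(2T)^{c_0k},\qquad k\le\kappa\,(k-n+1).$$

If $k-n\le5$, then $k\le6\kappa$, and there are at most $(2T)^{6c_0\kappa}$ vertices. We extend the matching until it decides all of them. By the Borsuk–Ulam theorem, it then forces a solution.

If $k-n\ge6$, let $q=\lfloor(k-n)/6\rfloor$. Then $q\ge(k-n+1)/12$, so $s^{2/q}\le(2T)^{24c_0\kappa}$. Lemma 15 gives an extension that forces a solution.

In both cases we return the forced solution, which remains valid under every further extension. Thus there is a bound $\Lambda=(2T)^{O(\kappa)}$ such that each call can be answered by adding at most $\Lambda$ pairs, as long as more than $\Lambda$ items are uncovered.

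If $2^d>2\Lambda T+\Lambda+3$, we can answer everything and then also cover the item that the algorithm outputs. Complete the matching to a near-perfect one. All our answers are valid for it, but the output is not lonely. So a correct algorithm must have $2^d\le2\Lambda T+\Lambda+3$. ∎

For $r(n)=n^{1-\delta}$ we have $\kappa(T)\approx T^\delta$, and a large polynomial $T$ satisfies the bound. This is the room that the copying argument uses. For admissible $r$ there is no such room.

**Theorem 17.** *There is an oracle relative to which some problem in PPA has no polynomial-time Turing reduction to any problem in Slack.*

*Proof.* The oracle encodes a near-perfect matching on $V_d$ for every $d$. The problem is to find the lonely item, given $1^d$. It lies in PPA relative to the oracle.

A Turing reduction to a problem in Slack yields a polynomial-time machine that calls a solver for $r$-Slack-BU, for some sphere family and some admissible $r$. There are countably many such triples of machine, family and function, and we defeat them in turn.

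The current machine runs in time $T=d^{O(1)}$. Since $r$ is admissible, $\kappa(T)\log(2T)=d^{o(1)}$. Choose $d$ larger than every length fixed so far, and large enough to violate the inequality of Theorem 16. Fix arbitrary near-perfect matchings for all other lengths up to $T$ that are not yet fixed. The proof of Theorem 16 now supplies a matching on $V_d$, together with valid answers of the solver, on which the machine fails. Later stages do not change anything this computation depends on. ∎

Combining this with Theorems 9, 10 and 12 gives the statement we were after.

**Corollary 18.** *Let $r$ be admissible. If any problem in Definition 1 is PPA-hard with $r(n)$ extra cuts, even under Turing reductions, then every problem in PPA Turing-reduces to a problem in Slack. This conclusion is false relative to an oracle.*

## 6 Conclusions

The bound $n+n^{1-\delta}$ in the known PPA-hardness results marks a real change in these problems. Just beyond it they remain PPAD-hard, but they lie in a class that cannot simulate the parity argument in a black-box way.

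Several questions remain. What is the exact complexity with $(1+c)n$ cuts for small $c$, and can some constant multiple of $n$ cuts be achieved in polynomial time for exact necklace splitting? Our pizza sharing memberships assume inverse polynomial error and polynomially bounded densities, and it would be good to remove both assumptions. Finally, the K-theory of lens spaces suggests a similar limit to PPA-$p$-hardness for splitting a necklace among $p$ thieves, which we have not proved.
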